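\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\T}{\otimes}
\newcommand{\sing}{\mathrm{sing}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Invariance of the space of quantized conformal blocks.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukhin and Varchenko showed that, at resonance, the rational $gl(N)$ qKZ connection preserves a subbundle of quantized conformal blocks. This subbundle is cut out in the space of singular vectors by a power of an element of the Yangian. We give a short proof of their theorem. The two powers which have to be compared turn out to be products of the same commuting linear factors, taken in opposite orders.
\end{abstract}

\maketitle

\section{Introduction}

In the Wess-Zumino-Witten model, conformal blocks on the Riemann sphere can be described by algebraic equations. Take a simple Lie algebra $\g$ with highest root $\theta$, $(\theta,\theta)=2$, a level $c$, and irreducible modules $L_1,\dots,L_n$ placed at points $z_1,\dots,z_n\in\C$. The blocks are the singular vectors of a given weight $\lambda$ in $L_1\T\ldots\T L_n$ which are killed by $E(z)^k$, where
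\[
E(z)=\sum_{j=1}^n z_je_\theta^{(j)},\qquad k=c-(\theta,\lambda)+1,
\]
and the superscript indicates the tensor factor, see \cite{FSV}. These spaces are preserved by the Knizhnik-Zamolodchikov connection.

The qKZ connection of Frenkel and Reshetikhin \cite{FR} replaces differentiation in $z_i$ by the shift $z_i\mapsto z_i+p$. For $gl(N)$ and rational $R$-matrices, Mukhin and Varchenko \cite{MV1} deformed $E(z)$ to an operator $e(z)$ coming from the Yangian. Their main theorem says that if
\[
(\theta,\lambda)+p+N+k-1=0,
\]
then the kernel of $e(z)^k$ on singular vectors of weight $\lambda$ is preserved by the qKZ connection. The theorem and these spaces were later used in \cite{MV2} and \cite{RTVZ}. Other quantizations of conformal blocks, based on coinvariants, are constructed in \cite{EF} and \cite{EK}.

The only earlier proof known to us is that of \cite{MV1}. It reduces the theorem to the equality of the $k$-th powers of two operators. One power is reordered by means of several families of commutation relations. The result is matched with the other power by an identity in the Jordan plane $\C\langle x,y\rangle/(xy-yx-y^2)$, which is proved by expanding both sides inductively. This settles the shift of $z_1$, and the other shifts are deduced from a compatibility relation between qKZ operators.

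In this paper we show that neither power has to be reordered or expanded. Let $y$ be $e_\theta$ acting in the factor whose point is shifted. The half-sum $S$ of the two operators commutes with $y$, and on singular vectors their difference is a multiple of $y$. It follows that, at resonance, both $k$-th powers are equal to
\[
\prod_{j=0}^{k-1}\Bigl(S+\bigl(j-\tfrac{k-1}{2}\bigr)y\Bigr).
\]
All shifts are treated at once. The Jordan plane, the expanded formula for $e(z)$ and the compatibility relations are not used.

The reduction to a comparison of two powers is taken from \cite{MV1}, as is the idea of simplifying the difference of the two operators on singular vectors. The new step is the passage to the half-sum. It is suggested by Drinfeld's presentation of the Yangian \cite{D}, in which the coproduct of a generator is a primitive term plus a skew-symmetric one.

\section{The qKZ connection}

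\subsection{The Lie algebra $gl(N)$.}
Let $N\ge2$, and let $e_{ij}$ be the standard basis of $gl(N)$, so that $[e_{ij},e_{ab}]=\delta_{ja}e_{ib}-\delta_{ib}e_{aj}$. Put $e_\theta=e_{1N}$ and $h=e_{11}-e_{NN}$. For a $gl(N)$ module $M$ and $d\in\C$, put
\[
M^{\sing}[d]=\{m\in M\mid hm=dm,\ \ e_{ij}m=0\text{ for all }i<j\}.
\]

\subsection{The Hopf algebra $Y(gl(N))$.}
We keep the conventions of \cite{MV1}. The Yangian is generated by $T_{ij}^{(s)}$, $1\le i,j\le N$, $s\ge0$, where $T_{ij}^{(0)}=\delta_{ij}$. Its relations and coproduct are
\begin{gather*}
[T_{ij}^{(r)},T_{ab}^{(s+1)}]-[T_{ij}^{(r+1)},T_{ab}^{(s)}]
=T_{aj}^{(r)}T_{ib}^{(s)}-T_{aj}^{(s)}T_{ib}^{(r)},\qquad r,s\ge0,\\
\Delta T_{ij}^{(s)}=\sum_{a=1}^N\sum_{r=0}^sT_{ia}^{(r)}\T T_{aj}^{(s-r)}.
\end{gather*}
We identify $e_{ij}$ with $T_{ji}^{(1)}$. A $gl(N)$ module $L$ and a number $u$ give the \emph{evaluation module} $L(u)$, in which $T_{ij}^{(s)}$ acts as $u^{s-1}e_{ji}$ for $s\ge1$.

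We work with the element $X=T_{N1}^{(2)}$. It acts in $L(u)$ as $ue_\theta$, and
\begin{equation}\label{coproduct}
\Delta X=X\T1+1\T X+\sum_{a=1}^Ne_{aN}\T e_{1a}.
\end{equation}
The relations with $r=0$, $s=2$ give $[e_{ij},X]=\delta_{j1}T_{Ni}^{(2)}-\delta_{iN}T_{j1}^{(2)}$. Thus $X$ commutes with $e_{ij}$ for $i<j$, and $[h,X]=2X$. So in every Yangian module $M$,
\begin{equation}\label{raises}
X\,M^{\sing}[d]\subset M^{\sing}[d+2].
\end{equation}

For irreducible highest weight modules $L,L'$, the \emph{rational $R$-matrix} $R_{LL'}$ is defined by the condition that
\begin{equation}\label{R}
PR_{LL'}(u-v):\ L(u)\T L'(v)\to L'(v)\T L(u)
\end{equation}
is a homomorphism of Yangian modules taking the product of highest weight vectors to the product of highest weight vectors. Here $P$ is the flip. For generic $u-v$ this map exists and is invertible, see \cite{CP}, \cite{MV1}.

\subsection{The qKZ connection.}
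Fix $p\in\C$ and irreducible highest weight $gl(N)$ modules $L_1,\dots,L_n$, not necessarily finite dimensional. Let $M=L_1\T\ldots\T L_n$. For $z\in\C^n$, let $M(z)$ be the Yangian module $L_1(z_1)\T\ldots\T L_n(z_n)$. Write $R_{i,j}$ for $R_{L_iL_j}$ acting in the factors $i$ and $j$ of $M$. The \emph{qKZ operators} are $K_i(z)=K_i''(z)K_i'(z)$, $i=1,\dots,n$, where
\begin{align*}
K_i'(z)&=R_{i,n}(z_i-z_n)\cdots R_{i,i+1}(z_i-z_{i+1}),\\
K_i''(z)&=R_{i,i-1}(z_i+p-z_{i-1})\cdots R_{i,1}(z_i+p-z_1).
\end{align*}

Let $e(z)$ be the action in $M(z)$ of the element $T_{N1}^{(2)}-T_{NN}^{(1)}T_{N1}^{(1)}$. Fix $d\in\C$. If the \emph{resonance condition}
\begin{equation}\label{resonance}
d+p+N+k-1=0
\end{equation}
holds for a positive integer $k$, the \emph{space of quantized conformal blocks} is
\[
C(z)=\{m\in M^{\sing}[d]\mid e(z)^km=0\}.
\]
Otherwise $C(z)=M^{\sing}[d]$.

\begin{thm}[{\cite[Theorem 2]{MV1}}]\label{main}
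We have
\begin{align*}
K_i(z)\,C(z)&=C(z_1,\dots,z_i+p,\dots,z_n),&&1\le i\le n,\\
PR_{i,i+1}(z_i-z_{i+1})\,C(z)&=C(z_1,\dots,z_{i+1},z_i,\dots,z_n),&&1\le i<n.
\end{align*}
\end{thm}

As is implicit in \cite{MV1}, $z$ is any point at which the $R$-matrices involved are defined and invertible, and in the second formula the modules $L_i,L_{i+1}$ are interchanged along with the points. The proof is given in Section~\ref{proof}.

\medskip
\noindent{\bf Remark.} In \cite{MV1} our $h$ is written $2h_\theta$ and our $M^{\sing}[d]$ is written $(M)^{\sing}_l$, where $d+2l$ is the eigenvalue of $h$ on the highest weight vector. The definition of resonance there also asks that $k\le l$. This does not affect $C(z)$, because for $k>l$ the operator $e(z)^k$ vanishes on $M^{\sing}[d]$ for weight reasons.

\subsection{The flip of two factors.}
Let $L$ be a $gl(N)$ module, $B$ a Yangian module, and $u\in\C$. Identify $B\T L$ with $V=L\T B$ by the flip. Let $X_+$ and $X_-$ be the operators on $V$ by which $X$ acts in $L(u+p)\T B$ and in $B\T L(u)$, respectively.

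\begin{lemma}\label{flip}
Under condition \eqref{resonance}, $X_+^k=X_-^k$ on $V^{\sing}[d]$.
\end{lemma}

\begin{proof}
Put $y=e_\theta\T1$. By \eqref{coproduct},
\begin{align*}
X_+&=(u+p)y+1\T X+\sum_a e_{aN}\T e_{1a},\\
X_-&=uy+1\T X+\sum_a e_{1a}\T e_{aN}.
\end{align*}
Since $[e_{aN},e_\theta]=-\delta_{aN}e_\theta$ and $[e_{1a},e_\theta]=\delta_{a1}e_\theta$, we have $[X_\pm,y]=\mp\,e_\theta\T e_\theta$. Hence \emph{the half-sum $S=\frac12(X_++X_-)$ commutes with $y$.}

To compute the difference, substitute $1\T e_{ij}=\Delta e_{ij}-e_{ij}\T1$ and use $[e_{1a},e_{aN}]=e_\theta$ for $a=1,\dots,N$. This gives
\[
X_+-X_-=(p+N)y+\sum_a\bigl((e_{aN}\T1)\,\Delta e_{1a}-(e_{1a}\T1)\,\Delta e_{aN}\bigr).
\]
A singular vector is killed by $\Delta e_{1a}$ for $a>1$ and by $\Delta e_{aN}$ for $a<N$, so the sum acts on it as $y\,\Delta e_{11}-y\,\Delta e_{NN}=y\,\Delta h$. Therefore, on $V^{\sing}[d+2j]$,
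\[
X_\pm=S\pm c_jy,\qquad c_j=\tfrac12(d+2j+p+N).
\]
By \eqref{raises}, for $m\in V^{\sing}[d]$ we obtain
\begin{equation}\label{product}
X_\pm^km=(S\pm c_{k-1}y)\cdots(S\pm c_1y)(S\pm c_0y)\,m.
\end{equation}
Condition \eqref{resonance} says that $c_j=j-\frac{k-1}2$, whence $-c_j=c_{k-1-j}$. So the two products \eqref{product} consist of the same commuting factors in opposite orders.
\end{proof}

\subsection{Proof of Theorem~\ref{main}.}\label{proof}
The $R$-matrices are invertible and commute with $gl(N)$, so they map $M^{\sing}[d]$ onto itself. This proves the theorem when there is no resonance. Now assume \eqref{resonance}.

The element defining $e(z)$ is $X-e_{NN}e_\theta$, and $e_\theta$ kills singular vectors. By \eqref{raises}, $C(z)$ is therefore the kernel of $X(z)^k$ in $M^{\sing}[d]$, where $X(z)$ is the action of $X$ in $M(z)$. The second formula of the theorem follows, since \eqref{R} is an isomorphism of Yangian modules.

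For the first formula, let $z'=(z_1,\dots,z_i+p,\dots,z_n)$, and let $B$ be the tensor product of the modules $L_j(z_j)$, $j\ne i$, in increasing order of $j$. Identify the underlying spaces of $B\T L_i$ and $L_i\T B$ with $M$ by permuting the factors. By \eqref{R}, each $R$-matrix in $K_i'(z)$ and $K_i''(z)$ moves $L_i$ one place to the right. Hence
\[
K'=K_i'(z):M(z)\to B\T L_i(z_i),\qquad
K''=K_i''(z):L_i(z_i+p)\T B\to M(z')
\]
are homomorphisms of Yangian modules. For $m\in M^{\sing}[d]$, apply Lemma~\ref{flip} with $L=L_i$, $u=z_i$ to the vector $K'm\in M^{\sing}[d]$:
\[
K_i(z)X(z)^km=K''X_-^kK'm=K''X_+^kK'm=X(z')^kK_i(z)m.
\]
As $K_i(z)$ is invertible, $m\in C(z)$ if and only if $K_i(z)m\in C(z')$. \qed

\medskip
\noindent{\bf Remark.} Lemma~\ref{flip} extends to any simple Lie algebra $\g$, with the dual Coxeter number $h^\vee$ in place of $N$. Drinfeld's Yangian $Y(\g)$, see \cite{D} and \cite[Section 12.1]{CP}, is generated by elements $g$ and $J(g)$, $g\in\g$. With a suitable sign of $J$, they satisfy
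\[
[g,J(g')]=J([g,g']),\qquad \Delta J(g)=J(g)\T1+1\T J(g)+\tfrac12[\Omega,g\T1],
\]
where $\Omega$ is the Casimir tensor. The shift by $p$ is the automorphism which fixes $\g$ and sends $J(g)$ to $J(g)+pg$. Take $X=J(e_\theta)$, which raises weights by $\theta$ and preserves singular vectors. Replace $L(u)$ by any $Y(\g)$ module and $L(u+p)$ by its shift. Then
\[
S=X\T1+1\T X+\tfrac p2\,y,\qquad X_+-X_-=py+[\Omega,y],
\]
and $S$ commutes with $y$. Also $2[\Omega,y]$ is the commutator of the total Casimir operator with $y$, and $y$ takes singular vectors of weight $\lambda$ to singular vectors of weight $\lambda+\theta$. So on singular vectors of weight $\lambda$,
\[
[\Omega,y]=\tfrac12\bigl((\lambda+\theta,\lambda+\theta+2\rho)-(\lambda,\lambda+2\rho)\bigr)y=\bigl((\theta,\lambda)+h^\vee\bigr)y,
\]
where $\rho$ is the half-sum of the positive roots. Thus \eqref{product} holds with $c_j=\frac12((\theta,\lambda)+2j+p+h^\vee)$, and $X_+^k=X_-^k$ on these vectors whenever $(\theta,\lambda)+p+h^\vee+k-1=0$.

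\end{document}
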